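# When is the Γ-limit of the Brezis–Seeger–Van Schaftingen–Yung functionals their pointwise limit?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For γ > 0, the weak-type functionals of Brezis, Seeger, Van Schaftingen and Yung Γ-converge to a multiple of the Sobolev energy or of the total variation. Gobbino and Picenni asked whether the constant is the one given by the relaxed pointwise limit, or is strictly smaller. We show that both cases occur. For p > 1, N ≥ 6 and γ ≥ γ₀(p) the constants are equal. For p > 1 there is a gap if N ≤ 2 or γ < 2p/(p−1). For N = p = 1 there is a gap for all γ ≥ 5/4, which disproves a formula suggested by Lahti.

## 1. Introduction

Let N ≥ 1, p ≥ 1, γ > 0, and put α = 1 + γ/p. For an open set U ⊂ ℝ^N let

$$F_\lambda(u;U)=\lambda^p\iint_{U\times U}\mathbf 1\{|u(x)-u(y)|>\lambda|x-y|^{\alpha}\}\,|x-y|^{\gamma-N}\,dx\,dy .$$

These functionals were introduced in [BVY] for γ = N, and in [BSVY] in general. Put

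$$K_{N,p}=\int_{S^{N-1}}|\omega_1|^p\,d\mathcal H^{N-1},\qquad C_{\rm pt}=\begin{cases}K_{N,p}/\gamma,&p>1,\\ K_{N,1}/(\gamma+1),&p=1.\end{cases}$$

For p > 1 and Sobolev u, one has $F_\lambda(u;\mathbb R^N)\to C_{\rm pt}\int|\nabla u|^p$ as λ → ∞ [BSVY]. For p = 1, the relaxation of the pointwise lower limit is $C_{\rm pt}|Du|$ [P1, L, GP].

### Previous results

The Γ-convergence of $F_\lambda$ was asked for in [BSVY, §7C] and [B, Open Problem 9.3]. It was recently proved by Lin, Yang, Yang, Yuan and Zhang.

**Theorem A** ([LY2]; see also [LY1]). *Let Q = (−½,½)^N and*

$$C_\Gamma=\inf\Big\{\liminf_j F_{\lambda_j}(u_j;Q):\ \lambda_j\to\infty,\ u_j\to x_1\text{ in }L^p(Q)\Big\}.$$

*As λ → ∞, $F_\lambda$ Γ-converges to $C_\Gamma\int|\nabla u|^p$ if p > 1, and to $C_\Gamma|Du|$ if p = 1. The limit is +∞ outside the corresponding Sobolev or BV space. This holds in $L^p(U)$ for bounded Lipschitz domains U, and in $L^1_{\rm loc}$ for U = ℝ^N.*

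The best known bounds are those of Gobbino and Picenni [GP]:

$$K_{N,p}\,\frac{\log 2}{2^{\gamma+1}-1}\le C_\Gamma\le C_{\rm pt}.$$

They asked whether $C_\Gamma=C_{\rm pt}$ or whether there is a gap. Picenni [P2, §1.1] records this question as open in October 2026. To my knowledge, it had not been decided for any triple (N,p,γ) with γ > 0.

For p = 1, Lahti [L] proved the sharp lower bound for monotone functions on the line. He considered it likely that monotonicity is unnecessary, which would give $C_\Gamma=C_{\rm pt}$. For the negative exponent γ = −p, on the other hand, there is a gap in every dimension [N], and the constant is $K_{N,p}$ times a number independent of N [AGMP].

### New results

**Theorem 1 (no gap).** *For every p > 1 there is γ₀(p) < ∞ such that*

$$C_\Gamma=\frac{K_{N,p}}{\gamma}\qquad\text{for all }N\ge6\text{ and }\gamma\ge\gamma_0(p).$$

**Theorem 2 (gap for p > 1).** *Let p > 1. If N ≤ 2, or if γ < 2p/(p−1), then $C_\Gamma<C_{\rm pt}$.*

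**Theorem 3 (gap for p = 1).** *Let N = p = 1. Then $C_\Gamma<C_{\rm pt}$ for every γ ≥ 5/4. Moreover,*

$$C_\Gamma\le \frac{3}{\log(1+\gamma)}\,C_{\rm pt}\qquad\text{for }\gamma\ge2.$$

Since γ₀ does not depend on N, Theorem 1 applies to the case γ = N of Brezis's problem. For that functional and each p > 1, the Γ-limit equals the pointwise limit in all sufficiently high dimensions. It is strictly smaller when (N−2)p < N.

Theorems 1 and 2 also show that $C_\Gamma/K_{N,p}$ can depend on N. So the one-dimensional slicing used in [AGMP, GP] cannot give the sharp constant in general.

The theorems do not classify all parameters. For p > 1 they leave open 3 ≤ N ≤ 5 with γ ≥ 2p/(p−1), and N ≥ 6 with 2p/(p−1) ≤ γ < γ₀(p). For p = 1 they leave open N ≥ 2, and γ < 5/4.

### Method

The method loosely resembles an idea that Chen, Yang, Yuan and Zhang [CYYZ] used to disprove normability at γ = −1. They change variables so that an ordinary distribution function appears inside the two-variable level set, and then make the remainder small relative to it.

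Here we dilate the logarithm of the length h = |x−y|, setting log t = α log h. The energy becomes an integral of the probability that an increment of length $t^{1/\alpha}$ exceeds t. Freezing that length at 1 leaves the distribution function of a single increment, which gives a convex energy when p > 1 and γ is large. The main work is Lemma 6, which shows that in six dimensions the freezing error is O(1/α) times the gain from convexity.

## 2. A periodic formula for the constant

Write $\ell_\xi(x)=\xi\cdot x$. Let 𝒫(ξ) be the set of functions $u=\ell_\xi+v$, where v is bounded, Borel and $L\mathbb Z^N$-periodic for some L > 0.

Let V ⊂ ℝ^N be a nonzero subspace. Take x uniform in a period cube and, independently, ω uniform on the unit sphere of V. Write $\delta_zf=f(x+z)-f(x)$ and define

$$e_V(u)=\int_0^\infty h^{\gamma-1}\,\mathbb P(|\delta_{h\omega}u|>h^\alpha)\,dh,\qquad e=e_{\mathbb R^N}.$$

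The following three facts are immediate.

* $e_V(\ell_\xi)=\gamma^{-1}\mathbb E|\xi\cdot\omega|^p$.
* *Scaling.* The function $s^\alpha u(\cdot/s)$ has slope $s^{\alpha-1}\xi$ and energy $s^\gamma e_V(u)$. Thus $e_V(u)/|\xi|^p$ is unchanged.
* *Averaging.* For n ≤ N, e(u) is the average of $e_V(u)$ over all n-dimensional subspaces V.

Let $s_N=\mathcal H^{N-1}(S^{N-1})$.

**Lemma 4.** $C_\Gamma=s_N\inf\{e(u):u\in\mathcal P(e_1)\}$.

*Proof.* Let u ∈ 𝒫(e₁) have period L. Take ε = 1/(nL) and $\lambda=\varepsilon^{1-\alpha}$. Then εu(·/ε) → x₁ uniformly as n → ∞, and a change of variables gives $F_\lambda(\varepsilon u(\cdot/\varepsilon);Q)\le s_Ne(u)$. This proves "≤".

For the converse we use a cutoff, as in [LY2]. Let $\lambda_j\to\infty$ and $u_j\to x_1$ in $L^p(Q)$. Truncation does not increase $F_\lambda$, so we may assume $|u_j|\le1$. Let ζ: Q → [0,1] be Lipschitz with compact support. Extend $v_j=\zeta(u_j-x_1)$ periodically, and set $w_j=x_1+v_j$. For x,y ∈ Q,

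$$w_j(x)-w_j(y)=\zeta(x)(u_j(x)-u_j(y))+(1-\zeta(x))(x_1-y_1)+(\zeta(x)-\zeta(y))(u_j(y)-y_1).$$

Fix ε > 0 and put $\Lambda_j=(1+\varepsilon)\lambda_j$. Let $E_j$ be the set of pairs in Q × ℝ^N with $|w_j(x)-w_j(y)|>\Lambda_j|x-y|^\alpha$.

Since $|v_j|\le2$, the lengths of these pairs tend to 0 uniformly. Hence, for large j, a pair in $E_j$ with y ∉ Q has $\zeta(x)=v_j(x)=v_j(y)=0$. So each pair in $E_j$ satisfies at least one of the following:

* y ∈ Q and $|u_j(x)-u_j(y)|>\lambda_j|x-y|^\alpha$;
* ζ(x) < 1 and $|x-y|>\lambda_j|x-y|^\alpha$;
* y ∈ Q and ${\rm Lip}(\zeta)\,|u_j(y)-y_1|\,|x-y|>\varepsilon\lambda_j|x-y|^\alpha$.

For any number g ≥ 0, we have $\lambda^p\int\mathbf 1\{g|z|>\lambda|z|^\alpha\}|z|^{\gamma-N}dz=s_Ng^p/\gamma$. Therefore

$$\Lambda_j^p\iint_{E_j}|x-y|^{\gamma-N}\le(1+\varepsilon)^p\Big[F_{\lambda_j}(u_j;Q)+\frac{s_N}\gamma|\{\zeta<1\}|+\frac{s_N{\rm Lip}(\zeta)^p}{\gamma\varepsilon^p}\|u_j-x_1\|_p^p\Big].$$

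The left side equals $s_Ne(Lw_j(\cdot/L))$, where $L^{\alpha-1}=\Lambda_j$. Let j → ∞, then ε → 0 and |{ζ < 1}| → 0. ∎

## 3. Proof of Theorem 1

By Lemma 4 and averaging, it suffices to prove that for γ ≥ γ₀(p),

$$e_V(u)\ge e_V(\ell_\xi)\qquad\text{whenever }\dim V=6,\quad u=\ell_\xi+v\in\mathcal P(\xi).\tag{1}$$

Only increments along V occur, so we may replace ξ by its projection onto V. If the projection vanishes, (1) is trivial. By scaling we may therefore assume ξ ∈ V and |ξ| = 1.

Below, C and c are positive absolute constants, while $C_p$ and $c_p$ depend only on p. Put

$$b=\delta_\omega v,\qquad \phi(s)=\min(|s|,s^2),\qquad Y=\mathbb E\,\phi(b),$$

$$D(r,t)=\mathbb P(|\delta_{r\omega}u|>t),\qquad T(r,t)=\mathbb E(|\delta_{r\omega}u|-t)_+ .$$

Let D₀ and T₀ be the same quantities for $\ell_\xi$, and let X = T − T₀. By periodicity, $\mathbb E_x\delta_zv=0$ for every z, and the law of an increment of u or v does not change when x is translated.

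### 3.1 Comparing increments

Let 0 < r ≤ 2r′. Take ϑ uniform on the unit sphere of $V\cap\omega^\perp$, and put

$$\omega^\pm=\tfrac{r}{2r'}\,\omega\pm\sqrt{1-(\tfrac r{2r'})^2}\;\vartheta .\tag{2}$$

Both vectors are uniform on the sphere of V, and $r\omega=r'\omega^++r'\omega^-$. The triangle inequality gives, for f = u or f = v,

$$\mathbb P(|\delta_{r\omega}f|>2t)\le2\,\mathbb P(|\delta_{r'\omega}f|>t)\qquad(0<r\le2r').\tag{3}$$

Next fix z ∈ V with |z| ≤ 1, and let y be uniform in the unit ball of V. The laws of y and z−y are at most 2⁶ times the uniform law on the ball of radius 2. Writing z = y + (z−y) and using (3) with r′ = 1, we get

$$\mathbb P(|\delta_zv|>4t)\le C\,\mathbb P(|b|>t).\tag{4}$$

### 3.2 The gain from convexity

Put q₀ = (1+p)/2.

**Lemma 5.** *For q ∈ [q₀,p], we have $\int_0^2t^{q-2}X(1,t)\,dt\ge c_pY$.*

*Proof.* The function $\Psi(a)=\int_0^2t^{q-2}(|a|-t)_+dt$ is convex and C¹, and $\Psi''(a)=|a|^{q-2}$ for 0 < |a| < 2. Put a = ξ·ω. Since $\mathbb E_xb=0$, the integral in the lemma equals

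$$\mathbb E\,[\Psi(a+b)-\Psi(a)-\Psi'(a)b].$$

The bracket is nonnegative. Call ω *good* if |ξ·ω| ≥ 1/10. For good ω we have $\Psi''\ge c_p$ on [a − 1/20, a + 1/20], so the bracket is at least $c_p\phi(b)$. With $\psi(\omega)=\mathbb E_x\phi(\delta_\omega v)$, it remains to prove $\mathbb E\psi\le C\,\mathbb E[\psi\mathbf 1_{\rm good}]$.

Use (2) with r = r′ = 1. Then ψ(ω) ≤ 4ψ(ω⁺) + 4ψ(ω⁻). If ω is not good, the projection of ξ onto $\omega^\perp$ has length at least 0.99. So the event |ξ·ϑ| ≥ ½ has conditional probability at least c, and on this event both ω⁺ and ω⁻ are good. Averaging gives

$$c\,\mathbb E[\psi\mathbf 1_{\rm not\ good}]\le8\,\mathbb E[\psi\mathbf 1_{\rm good}].\qquad∎$$

### 3.3 Dependence on the length of the increment

The next lemma is a quantitative use of Schoenberg's observation [S] that radial positive definite functions are differentiable in high dimension. The essential point is that the bound is quadratic in small increments of v, although $(|a|-t)_+$ is only Lipschitz in a.

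**Lemma 6.** *The derivatives $\partial_rT$ and $\partial_rT_0$ exist and are continuous on (0,∞) × [0,∞). Moreover,*

$$|\partial_rX(r,t)|\le CY/r^2\qquad(0<r\le2,\ t\ge0).$$

*Proof.* **Step 1: a Fourier representation.** For η ∈ V put

$$\Phi(\eta)=\mathbb E\cos(\eta\cdot\omega),\qquad G(\eta)=\eta\cdot\nabla\Phi(\eta),\qquad\langle\eta\rangle=1+|\eta| .$$

The function Φ is the Fourier transform of the uniform measure on S⁵. So Φ and each of its derivatives are $O(\langle\eta\rangle^{-5/2})$, and 1 − Φ(η) is comparable to min(1,|η|²). Consequently

$$|G|+|\nabla G|+|\nabla^2G|\le C\langle\eta\rangle^{-3/2},\qquad\nabla G(0)=0,\qquad|G|\le C(1-\Phi).\tag{5}$$

For τ ∈ ℝ, expand $f_\tau=e^{i\tau v}$ in a Fourier series. Place the squared modulus of each coefficient at the projection of its frequency onto V. This defines a probability measure $\mu_\tau$ on V, and Parseval's identity gives

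$$\mathbb E_x\,e^{i\tau\delta_zv}=\int e^{ik\cdot z}\,d\mu_\tau(k)\qquad(z\in V).$$

We have $|a|=\frac2\pi\int_0^\infty(1-\cos\tau a)\tau^{-2}d\tau$ and $(|a|-t)_+=\frac12(|a+t|+|a-t|)-t$. Hence

$$(|a|-t)_+=\frac2\pi\int_0^\infty\cos(\tau t)\,(1-\cos\tau a)\,\frac{d\tau}{\tau^2},$$

and so

$$T(r,t)=\frac2\pi\int_0^\infty\cos(\tau t)\int\big[1-\Phi(r(k+\tau\xi))\big]\,d\mu_\tau(k)\,\frac{d\tau}{\tau^2}.$$

The inner integral equals $\mathbb E(1-\cos\tau\delta_{r\omega}u)$. Since v is bounded, this is O(min(1,τ²)), locally uniformly in r. The last bound in (5) therefore justifies differentiation in r, and shows that $\partial_rT$ is continuous. The same applies to T₀, with $\mu_\tau$ the unit mass at 0. Thus

$$|\partial_rX(1,t)|\le\int_0^\infty\Big|\int[G(k+\tau\xi)-G(\tau\xi)]\,d\mu_\tau(k)\Big|\,\frac{d\tau}{\tau^2}.\tag{6}$$

**Step 2: removing the linear term.** Let $\sigma(k)=6\,\mathbb E[\omega\sin(k\cdot\omega)]$. This vector is bounded, and σ(k) = k + O(|k|³). By (5),

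$$|G(k+\tau\xi)-G(\tau\xi)-\nabla G(\tau\xi)\cdot\sigma(k)|\le C(1-\Phi(k))\big(\langle\tau\rangle^{-3/2}+\langle k\cdot\xi+\tau\rangle^{-3/2}\big).$$

For |k| ≤ 1 this is Taylor's formula, and for |k| > 1 each term is bounded separately. So the right side of (6) is at most C(Z₁+Z₂+Z₃), where

$$Z_1=\int_0^\infty|\nabla G(\tau\xi)|\,\Big|\int\sigma\,d\mu_\tau\Big|\frac{d\tau}{\tau^2},\qquad Z_2=\int_0^\infty\langle\tau\rangle^{-3/2}\,\mathbb E(1-\cos\tau b)\frac{d\tau}{\tau^2},$$

$$Z_3=\int_0^\infty\!\!\int(1-\Phi(k))\langle k\cdot\xi+\tau\rangle^{-3/2}\,d\mu_\tau(k)\frac{d\tau}{\tau^2}.$$

Since $\mathbb E_xb=0$,

$$\Big|\int\sigma\,d\mu_\tau\Big|=6\,\big|\mathbb E[\omega(\sin\tau b-\tau b)]\big|\le C\max(\tau,\tau^2)\,Y.$$

Also $|\nabla G(\tau\xi)|\le C\min(\tau,\tau^{-3/2})$. Hence Z₁ ≤ CY.

For fixed b, the τ-integral in Z₂ is at most π|b|/2 and at most Cb². Hence Z₂ ≤ CY.

**Step 3: the term Z₃.** Let $\kappa(s)=\int_0^1(1-|s|/l)_+\,l^{-1/2}dl$. Then 0 ≤ κ ≤ 2, κ is supported in [−1,1], and

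$$\int\kappa(s)e^{isy}ds=\int_0^1l^{1/2}\Big(\frac{\sin(ly/2)}{ly/2}\Big)^2dl\ge c\langle y\rangle^{-3/2}.$$

Put $g_\tau(x)=f_\tau(x+\omega)-f_\tau(x)$. By Parseval's identity,

$$\mathbb E\big[g_\tau(x+s\xi)\overline{g_\tau(x)}\big]=2\int(1-\Phi(k))\,e^{isk\cdot\xi}\,d\mu_\tau(k).$$

Extending the nonnegative τ-integrand of Z₃ to all of ℝ, we obtain

$$Z_3\le C\int\kappa(s)\;\mathbb E\int_{\mathbb R}e^{i\tau s}g_\tau(x+s\xi)\overline{g_\tau(x)}\,\frac{d\tau}{\tau^2}\,ds .$$

Fubini's theorem applies because $|g_\tau|\le2\min(1,|\tau|\sup|v|)$.

Let I(x) be the interval with endpoints v(x) and v(x+ω). Then $g_\tau(x)=\pm i\tau\int_{I(x)}e^{i\tau a}da$, with a sign independent of τ. By Plancherel's theorem, the innermost integral has modulus

$$2\pi\,\big|(s+I(x+s\xi))\cap I(x)\big| .$$

Put $B_s=\max(|I(x)|,|I(x+s\xi)|,|\delta_{s\xi}v|)$. The intersection has length at most $B_s$, and it is empty unless $|s|\le3B_s$.

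By (4), $\mathbb P(B_s>4t)\le C\,\mathbb P(|b|>t)$ for |s| ≤ 1 and all t > 0. The function $B\mapsto B\,\mathbf 1\{3B\ge|s|\}$ is nondecreasing and vanishes at 0. Therefore

$$Z_3\le C\int_{-1}^1\mathbb E\big[|b|\,\mathbf 1\{12|b|\ge|s|\}\big]\,ds\le CY .$$

**Step 4: rescaling.** We have shown that $|\partial_rX(1,t)|\le C\,\mathbb E\phi(\delta_\omega v)$ for all t ≥ 0. Apply this to $r^{-1}u(r\,\cdot)\in\mathcal P(\xi)$, and then use (3). For 0 < r ≤ 2 this gives

$$|\partial_rX(r,t)|\le C\,\mathbb E\phi(\delta_{r\omega}v/r)\le C\,\mathbb E\phi(2b/r)\le CY/r^2 .\qquad∎$$

### 3.4 Proof of (1)

Put q = γ/α = pγ/(p+γ) and $r(t)=t^{1/\alpha}$. The substitution $t=h^\alpha$ gives

$$\alpha\,e_V(u)=\int_0^\infty t^{q-1}D(r(t),t)\,dt .$$

Fix M = M(p) > 4 with $(M/4)^{q_0-1}\ge5$. Take γ so large that

$$q\ge q_0,\qquad 1/\alpha\le(q_0-1)/2,\qquad r(M)\le2 .$$

Let $w(t)=\min(t,2)^{q-1}$. For t ≥ M/2 we have $t^{q-1}\ge5w(M)$ and r(M) ≤ 2r(t). By (3),

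$$T(r(M),M)=2\int_{M/2}^\infty D(r(M),2t)\,dt\le4\int_{M/2}^\infty D(r(t),t)\,dt .$$

It follows that

$$\alpha\,e_V(u)\ge\int_0^Mw(t)D(r(t),t)\,dt+w(M)\,T(r(M),M).\tag{7}$$

For $\ell_\xi$ there is equality in (7), because D₀(r(t),t) = T₀(r(t),t) = 0 when t ≥ 1.

The function T is 1-Lipschitz in t, with right derivative −D. By Lemma 6, t ↦ X(r(t),t) is therefore locally Lipschitz on (0,∞), and almost everywhere

$$\frac d{dt}X(r(t),t)=-(D-D_0)(r(t),t)+\frac{r(t)}{\alpha t}\,\partial_rX(r(t),t).$$

Subtract the equality for $\ell_\xi$ from (7) and integrate by parts. The terms at M cancel. There is no term at 0, since X is bounded there and w(0) = 0. We get

$$\alpha\,[e_V(u)-e_V(\ell_\xi)]\ge(q-1)\int_0^2t^{q-2}X(r(t),t)\,dt+\frac1\alpha\int_0^Mw(t)\,r(t)\,\partial_rX(r(t),t)\,\frac{dt}t .$$

By Lemma 6, the last term has modulus at most

$$\frac{CY}\alpha\int_0^Mt^{q-2-1/\alpha}\,dt\le\frac{C_pY}\alpha .$$

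The same lemma gives, for 0 < t ≤ 2,

$$|X(r(t),t)-X(1,t)|\le CY\,|t^{-1/\alpha}-1|\le\frac{CY}\alpha\,|\log t|\max(1,t^{-1/\alpha}).$$

So replacing X(r(t),t) by X(1,t) in the first term also costs at most $C_pY/\alpha$. Lemma 5 now yields

$$\alpha\,[e_V(u)-e_V(\ell_\xi)]\ge(c_p-C_p/\alpha)\,Y .$$

The right side is nonnegative once γ exceeds a number depending only on p. This proves (1) and Theorem 1. ∎

## 4. Proof of Theorem 2

By Lemma 4, it suffices to find u ∈ 𝒫(e₁) with e(u) < e(x₁). We find one of the form u(x) = f(x₁).

Such an example in dimension N gives one in every dimension n < N. Indeed, by averaging, $e_V(u)<e_V(x_1)$ for some n-dimensional V. Let a > 0 be the length of the projection of e₁ onto V. The two sides of the inequality are the energies in ℝⁿ of f(ay₁) and ay₁, and scaling normalizes the slope.

It is therefore enough to treat two cases:

* (i) N ≥ 5 and γ < 2p/(p−1);
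* (ii) N = 2 and γ ≥ 2p/(p−1).

**The second variation.** Fix k > 0 and let $u_\varepsilon(x)=x_1+\varepsilon k^{-1}\sin kx_1$. The directions ω and −ω contribute equally, so let c = ω₁ > 0 and s = ch. Then

$$\delta_{h\omega}u_\varepsilon=s\,(1+\varepsilon B(x_1,s)),\qquad B(x_1,s)=\int_0^1\cos\big(k(x_1+sz)\big)\,dz .$$

Put θ = α/(α−1) and y = log s. For small ε, the condition $|\delta_{h\omega}u_\varepsilon|>h^\alpha$ reads

$$y<\theta\log c+\frac{1}{\alpha-1}\log\big(1+\varepsilon B(x_1,e^y)\big).$$

For small ε this forces y < 1. On y ≤ 1, each y-derivative of $B(x_1,e^y)$ is bounded uniformly in x₁. So the condition defines a half-line $y<y_\varepsilon$, where

$$y_\varepsilon=\theta\log c+\frac{\varepsilon}{\alpha-1}B(x_1,c^\theta)+O(\varepsilon^2)$$

uniformly in x₁ and c ∈ (0,1]. The integral of $h^{\gamma-1}$ over the corresponding lengths is

$$\frac{c^p}\gamma\big(1+\varepsilon B(x_1,e^{y_\varepsilon})\big)^p=\frac{c^p}\gamma\Big[1+p\varepsilon B+\varepsilon^2\Big(\frac{p(p-1)}2B^2+\frac p{\alpha-1}B\,s\partial_sB\Big)+O(\varepsilon^3)\Big],$$

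with the right side evaluated at $s=c^\theta$.

The means over x₁ are $\mathbb E_xB=0$ and $\mathbb E_xB^2=(1-\cos ks)/(ks)^2$. Put m = (p−1)(α−1) = γ(p−1)/p. Then

$$e(u_\varepsilon)=e(x_1)+\frac{p\,\varepsilon^2}{2\gamma(\alpha-1)}\,\mathbb E\big[|\omega_1|^pH(k|\omega_1|^\theta)\big]+O(\varepsilon^3),$$

where

$$H(s)=\frac{\sin s}s+(m-2)\frac{1-\cos s}{s^2}.$$

The density of |ω₁| is proportional to $(1-c^2)^{(N-3)/2}$. Substitute $\rho=c^\theta$, and set

$$\beta=\frac{m-2}\alpha=\frac{p+1}\theta-2>-2,\qquad W(\rho)=(1-\rho^{2/\theta})^{(N-3)/2}.$$

The coefficient of ε² is then a positive multiple of

$$A(k)=k\int_0^1\sin(k\rho)\,\rho^\beta W\,d\rho+\alpha\beta\int_0^1(1-\cos k\rho)\,\rho^{\beta-1}W\,d\rho .$$

It remains to find k with A(k) < 0.

**Case (i).** Here −2 < β < 0. Integrate the first term by parts. The boundary terms vanish, so

$$A(k)=\int_0^1(1-\cos k\rho)\,\rho^{\beta-1}\big[(\alpha-1)\beta W-\rho W'\big]\,d\rho .$$

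Since N ≥ 5, the bracket is bounded, and it tends to (α−1)β as ρ → 0. Substituting s = kρ and using dominated convergence,

$$\lim_{k\to\infty}k^\beta A(k)=(\alpha-1)\beta\int_0^\infty(1-\cos s)\,s^{\beta-1}\,ds<0 .$$

**Case (ii).** Here β ≥ 0. The second term of A(k) is bounded in k, and it vanishes if β = 0. Also

$$\rho^\beta W(\rho)=\sqrt{\theta/2}\,(1-\rho)^{-1/2}+W_1(\rho),$$

with W₁ absolutely continuous on [0,1]. By integration by parts, W₁ contributes O(1) to A(k). For k ∈ 2πℕ we obtain

$$A(k)=-\sqrt{\theta k/2}\int_0^k\frac{\sin s}{\sqrt s}\,ds+O(1).$$

The integral tends to $\sqrt{\pi/2}$, so A(k) → −∞ along this sequence. ∎

## 5. Proof of Theorem 3

Now N = p = 1, α = γ+1 and $C_{\rm pt}=2/\alpha$. For a > 0 consider the sawtooth

$$u(x)=ax-d\lfloor x\rfloor,\qquad d=\max_{h>0}(ah-h^\alpha).$$

It belongs to 𝒫(a−d). We will choose a so that

$$d<a\qquad\text{and}\qquad2d-a\le1.\tag{8}$$

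For h > 0 we have $\delta_hu=ah-jd$, where j = ⌊x+h⌋ − ⌊x⌋ satisfies |j−h| < 1. If j ≥ 1, then $\delta_hu\le h^\alpha$ by the choice of d. There are three cases.

* If h ≥ 1, then j ≥ 1, and (8) gives $\delta_hu\ge(a-d)h-d\ge-1\ge-h^\alpha$. These pairs contribute nothing.
* If h < 1 and j = 1, which has probability h, the pair contributes only when $ah+h^\alpha<d$. This means $h<h_*$, where $h_*>0$ solves $ah_*+h_*^\alpha=d$.
* If h < 1 and j = 0, which has probability 1−h, we count every pair.

The directions ω = ±1 contribute equally. Hence

$$e(u)\le\int_0^1(1-h)h^{\gamma-1}dh+\int_0^{h_*}h^\gamma\, dh=\frac1\alpha\Big(\frac1\gamma+h_*^\alpha\Big).$$

By Lemma 4 and scaling,

$$\frac{C_\Gamma}{C_{\rm pt}}\le\frac{1/\gamma+h_*^\alpha}{a-d}.\tag{9}$$

**The range 5/4 ≤ γ ≤ 2.** Take a = α. Then d = γ, a−d = 1, and (8) holds. The number $y=h_*^\alpha$ satisfies

$$y=\Big(1-\frac{1+y}\alpha\Big)^\alpha .$$

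For 0 < s < α, the quantity $(1-s/\alpha)^\alpha$ decreases in s and increases in α.

* If 5/4 ≤ γ ≤ 4/3, then y ≥ 1/5 would give $y\le(17/35)^{7/3}<2^{-7/3}<1/5$. So y < 1/5.
* If 4/3 ≤ γ ≤ 2, then y ≥ 1/4 would give y ≤ (7/12)³ < 1/4. So y < 1/4.

In both cases 1/γ + y < 1, and (9) gives the gap.

**The range γ ≥ 2.** Take a = 1. Then $d=(1-1/\alpha)\,\alpha^{-1/\gamma}<1$, so (8) holds. We have $h_*<d$ and

$$d^\gamma=\frac1\alpha\Big(\frac\gamma{\gamma+1}\Big)^\gamma\le\frac4{9\alpha}.$$

Since 3 ≤ α ≤ 3γ/2,

$$d+d^\alpha\le3^{-1/\gamma}\Big(1-\frac1\alpha\Big)\Big(1+\frac4{9\alpha}\Big)\le3^{-1/\gamma}e^{-5/(9\alpha)}\le\big(3e^{10/27}\big)^{-1/\gamma}<4^{-1/\gamma}\le1-\frac1\gamma .$$

The last step uses the convexity of $4^{-s}$ on [0,½]. Thus $1/\gamma+h_*^\alpha<1-d$, and (9) gives the gap.

Finally, the numerator in (9) is at most 3/(2γ), while

$$1-d\ge1-e^{-(\log\alpha)/\gamma}\ge\frac{\log\alpha}{2\gamma}.$$

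Hence $C_\Gamma/C_{\rm pt}\le3/\log(1+\gamma)$. ∎
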